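\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Wass}{\mathcal{W}_2}
\newcommand{\Prob}{\mathfrak{M}_+^1}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Mean Field Games with controlled common noise: existence of equilibria, and the limit of $n$-player games}
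\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We study mean field games in which the players control the drift, the individual volatility and the volatility of the common noise. For bounded continuous coefficients and a well-posed state equation, we prove that a weak equilibrium exists, in relaxed controls which depend on one public and one private fast variable. No monotonicity, convexity or non-degeneracy is assumed. For Lipschitz dynamics, these equilibria are exactly the limits of approximate open-loop Nash equilibria of the $n$-player games. Two examples show that existence fails if the public variable is removed, or if deviations may anticipate the population.

\section{Introduction}

Given a random measure $M$ on path space, a typical player chooses a control $\alpha$ to maximize
\begin{equation}\label{reward0}
\E\Big[\xi(X,M)+\int_0^T f_t(X,\alpha_t,M)dt\Big],
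\end{equation}
subject to the path-dependent dynamics
\begin{equation}\label{sde0}
dX_t=b_t(X,\alpha_t,M)dt+\sigma^1_t(X,\alpha_t,M)dW^1_t+\sigma^0_t(X,\alpha_t,M)dW^0_t .
\end{equation}
The noise $W^1$ is individual and $W^0$ is common. In equilibrium, $M$ is the law of the optimal state given the common information.

Our subject is the dependence of $\sigma^0$ on the control. The difficulty is visible for $dX=\alpha\,dW^0$ with $\alpha\in\{-1,1\}$. If $\alpha$ switches rapidly and evenly between its two values, then $X$ is close in law to a Brownian motion independent of $W^0$. If the players switch independently of each other, this new noise is individual. If they switch together, it is common. The usual relaxed control is $\frac12(\delta_{-1}+\delta_1)$ in both cases, so it does not determine the motion of the population.

We therefore let the control $\alpha_t(u,v)$ depend on two variables in $[0,1]$. The public variable $u$ describes the oscillations which the players share, and the private variable $v$ describes the others. The Brownian motions become white noises in $(t,u,v)$, and the common noise is the $(t,u)$-marginal of the white noise which extends $W^0$. We obtain the following results.
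\begin{enumerate}
\item An equilibrium exists as soon as the coefficients are bounded and continuous and the state equation is well posed, for instance locally Lipschitz in the state (Theorem \ref{T1}).
\item If $b$ and $\sigma$ are Lipschitz in the state and the measure, the equilibria are exactly the limits of approximate open-loop Nash equilibria of the $n$-player games with ordinary controls (Theorem \ref{T2}). In particular, these games have $\eps_n$-Nash equilibria with $\eps_n\to0$. The same proof gives the limit of the cooperative problem (Corollary \ref{C}).
\item The public variable cannot be dispensed with. There is a game in which, in \emph{every} equilibrium, the population is driven by a second common Brownian motion that the players create themselves (Proposition \ref{Ex2}).
\end{enumerate}

Our starting point is the existence theorem of Barrasso \& Touzi \cite[Theorem 3.2]{BT} for the model \eqref{reward0}--\eqref{sde0}. All references to that paper are to its arXiv version. Its uniqueness hypothesis fails already for $dX=\alpha\,dW^0$ (Remark \ref{R2}). Moreover, its definition lets a deviating player anticipate the part of $M$ which is not generated by $W^0$, and Proposition \ref{Ex1} gives a game which satisfies its hypotheses and has no solution in that sense. A change of definition is thus unavoidable. With non-anticipative deviations, Theorem \ref{T1} gives existence for the whole class of locally Lipschitz coefficients that \cite{BT} aims at, and Theorem \ref{T2} shows that our definition is the one imposed by the finite games. The second order backward SDEs of \cite{BT} concern games without common noise and are not discussed here.

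\vspace{4mm}
\noindent{\bf Literature review.}
The theory goes back to Lasry \& Lions \cite{LL} and Huang, Malham\'e \& Caines \cite{HMC}. Existence by compactness is due to Lacker \cite{L15} for controlled volatility without common noise, and to Carmona, Delarue \& Lacker \cite{CDL} for common noise with uncontrolled volatilities. In the latter setting, Lacker \cite{L16} identified the weak equilibria with the limits of approximate Nash equilibria, and Theorem \ref{T2} is modelled on his result. Closed-loop versions are in \cite{LLF,D2}. Djete \cite{D1} allows interaction through the controls and control of the individual volatility, but not of $\sigma^0$. The compactness approach to McKean--Vlasov control of Djete, Possama\"i \& Tan \cite{DPT} and Bouchard \& Tan \cite{BoT} also requires $\sigma^0$ to be uncontrolled.

For controlled $\sigma^0$, Jackson \& Tangpi \cite{JT} and Bayraktar \& Horikawa \cite{BH} prove existence, uniqueness and rates of convergence, under monotonicity and smoothness conditions. Apart from \cite{BT}, we know of no general existence or convergence theorem for such games without structural conditions of this kind. Several of the papers above allow unbounded coefficients. We keep the bounded framework of \cite{BT}, and we obtain no rates.

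We use the martingale measures of El Karoui \& M\'el\'eard \cite{EKM}. Weak equilibria, the compatibility condition, and the approximation of compatible controls by adapted ones come from \cite{CDL,L16,BL}. Relaxations with several layers appear in \cite{D1,GWZ} to handle interaction through the controls. Relaxed dynamics for independently sampled actions under controlled common noise, which correspond to our variable $v$, appear in \cite{RWYZ}. The pair $(u,v)$ is suggested by representations of Aldous--Hoover type, see \cite{Au}, although we only use the averaging argument behind de Finetti's theorem. The main new step is to pass to the limit in the \emph{joint} relaxed control of countably many players, and to take the instantaneous actions of all the other players as the public variable.

\vspace{2mm}
Section \ref{S2} defines the game. Section \ref{S3} proves existence, by means of a limit theorem for symmetric systems (Proposition \ref{P}) applied to discretized games. Section \ref{S4} states the result on $n$-player games, and Section \ref{S5} proves it. Section \ref{S6} contains the two examples. Some standard facts are collected in the Appendix.

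\section{Formulation of the Mean Field Game}\label{S2}

\subsection{Notations}

We fix $T>0$, positive integers $d,p_1,p_0$, a compact metric space $A$, a point $a_*\in A$ and a probability $\lambda$ on $\R^d$. We set $p:=p_1+p_0$ and $I:=[0,1]$. The space $\Prob(E)$ of probabilities on a Polish space $E$ carries the weak topology. Let $\X:=\mathcal C([0,T],\R^d)$, with the uniform norm $\|\cdot\|$. We write $x_{\wedge t}$ for a path stopped at $t$, $\|x\|_t:=\|x_{\wedge t}\|$, and $m_{\wedge t}$ for the image of $m\in\Prob(\X)$ under stopping. A random measure $M$ on $\X$ is \emph{adapted} if the continuous process $t\mapsto M_{\wedge t}$ is. Filtrations are completed. A function of $(t,\omega,e)$ is \emph{predictable} if it is measurable for the product of the predictable $\sigma$-field and the Borel $\sigma$-field in $e$.

Let $E$ be a compact metric space and $\Lambda_t(de)$ a predictable probability kernel. A vector-valued \emph{martingale measure} with intensity $\Lambda$ is a family of continuous martingales $N(g)$, $g\in\mathcal C(E)$, null at $0$, with
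$$\langle N(g),N(g')\rangle_t=\mathrm{Id}\int_0^t\!\!\int_E gg'\,d\Lambda_s\,ds .$$
It suffices to specify $N(g)$ for a dense set of $g$. The integral $\int\psi\,dN$ of a square integrable predictable $\psi$ is defined by the It\^o isometry \cite{EKM}.

A \emph{white noise} is an $\R^{p_1}\times\R^{p_0}$-valued martingale measure $B$ on $I^2$ with intensity $du\,dv$. Its total mass $W=(W^1,W^0)$ is a Brownian motion. For $h$ in $H:=L^2(I^2;\R^p)$ we write $B(h):=\int h\cdot dB$. Let
$$H^c:=\big\{(u,v)\mapsto(0,g(u)):\ g\in L^2(I;\R^{p_0})\big\}.$$
Its orthogonal complement $H^\perp$ consists of the $h=(h^1,h^0)$ with $\int_I h^0(u,v)dv=0$ for a.e.\ $u$. The restrictions $B^c$ and $B^\perp$ of $B$ to these subspaces are its \emph{common} and \emph{individual} parts. Thus $W^0$ is part of $B^c$, and $W^1$ is part of $B^\perp$. Products of cosines give an orthonormal basis of $H$ made of continuous functions, each lying in $H^c$ or in $H^\perp$. Through this basis we view $B$, $B^c$ and $B^\perp$ as sequences of Brownian motions.

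\subsection{Controlled state process}

The coefficients
$$(b,\sigma,f):[0,T]\times\X\times A\times\Prob(\X)\to\R^d\times\R^{d\times p}\times\R,\qquad \xi:\X\times\Prob(\X)\to\R$$
are Borel, and $\sigma=(\sigma^1,\sigma^0)$. We assume that $(b,\sigma,f)_t$ depends on $(x,m)$ only through $(x_{\wedge t},m_{\wedge t})$.

\begin{definition}\label{setup}
A {\bf set-up} is a probability space with filtrations $\GG\subset\FF$, an $\FF$-white noise $B$, an $\F_0$-measurable variable $\zeta$ of law $\lambda$, and a random probability $M$ on $\X$, such that:
\begin{enumerate}
\item $B^c$ and $M$ are $\GG$-adapted, and $\zeta$ is independent of $\G_T$;
\item for every $t$, $\F_t$ and $\G_T$ are conditionally independent given $\G_t$;
\item for every $h\in H^\perp$, $B(h)$ is a martingale in the filtration $(\F_t\vee\G_T)_{t\le T}$.
\end{enumerate}
A {\bf control} is an $\FF$-predictable $A$-valued function $\alpha_t(u,v)$, $(u,v)\in I^2$.
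\end{definition}

The filtration $\GG$ is the common information. Item 2 is the compatibility condition: a player does not foresee this information. By Item 3 and L\'evy's theorem, the increments of $B^\perp$ after $t$ are independent of $\F_t\vee\G_T$.

The state $X=X^{\alpha,M}$ solves
\begin{equation}\label{sde}
X_t=\zeta+\int_0^t\!\!\int_{I^2}b_s(X,\alpha_s(u,v),M)\,du\,dv\,ds+\int_0^t\!\!\int_{I^2}\sigma_s(X,\alpha_s(u,v),M)\,B(ds,du,dv).
\end{equation}
When $\alpha$ does not depend on $(u,v)$, this is \eqref{sde0}.

\subsection{The Mean Field Game}

The reward of a control is
$$J(\alpha,M):=\E\Big[\xi(X^{\alpha,M},M)+\int_0^T\!\!\int_{I^2}f_t(X^{\alpha,M},\alpha_t(u,v),M)\,du\,dv\,dt\Big].$$

\begin{definition}\label{sol}
A {\bf solution} of the MFG is a set-up together with a control $\alpha$ satisfying:

\vspace{1mm}
{\bf Consistency:} $M=\Law(X^{\alpha,M}\,|\,\G_T)$ a.s.;

\vspace{1mm}
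{\bf Optimality:} $J(\beta,M)\le J(\alpha,M)$ for every control $\beta$.
\end{definition}

For coefficients which are locally Lipschitz in $x$, Lemma \ref{simple} shows that $\sup_\beta J(\beta,M)$ does not depend on the choice of $\FF$. Optimality then persists under every enlargement of $\FF$ which respects Definition \ref{setup}.

\begin{remark}\label{R1}
In \cite{BT}, a law of $(X,Q,W,M)$, with $Q_t\in\Prob(A)$, is admissible if three conditions hold. First, $(X,W)$ solves the martingale problem of \eqref{sde0}, with generator averaged under $Q_t$, in the filtration of $(X,Q,W,M)$. Second, $M$ is independent of $W^1$. Third, $Q$ does not anticipate $W$, which is automatic when $W$ is a Brownian motion in that filtration. A solution is an admissible law such that $M=\Law(X|M,W^0)$, and which is optimal among all admissible laws with the same $(W^0,M)$-marginal.

Given a solution in our sense, let $Q_t$ be the image of $du\,dv$ under $\alpha_t$. By It\^o's formula the law of $(X,Q,W,M)$ is admissible, and $M=\Law(X|M,W^0)$ by the tower property. What changes is the class of deviations, which must here respect Items 2 and 3 of Definition \ref{setup}.
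\end{remark}

\section{Existence of a weak relaxed equilibrium}\label{S3}

\subsection{Assumptions and main result}

\begin{assumption}\label{A1}
{\rm (i)} The maps $b,\sigma,f,\xi$ are bounded, and continuous in $(x,a,m)$ for each $t$.

{\rm (ii)} On any filtered probability space with a white noise $B$, an $\F_0$-measurable $\zeta$ of law $\lambda$, an adapted $M$ and a predictable $\alpha$, equation \eqref{sde} has a unique continuous adapted solution.
\end{assumption}

Given (i), condition (ii) holds by Picard iteration and localization whenever $b,\sigma$ are locally Lipschitz in $x$, uniformly in $(t,a,m)$.

\begin{theorem}\label{T1}
Under Assumption \ref{A1}, the MFG has a solution in the sense of Definition \ref{sol}.
\end{theorem}

\begin{remark}\label{R2}
Assumption 3.1 (ii) of \cite{BT} requires that the law of $(Q,W,M)$ determine the solution of the martingale problem. Consider $dX=\alpha\,dW^0$ with $X_0=0$ and $A=\{-1,1\}$. Take $Q_t$ uniform and $M=\delta_{W'}$, where $W'$ is a Brownian motion independent of $W$. Both $X=W'$ and $X=-W'$ solve the martingale problem. So that hypothesis fails, while Assumption \ref{A1} holds.
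\end{remark}

\subsection{Preliminary convergence results}

An \emph{$n$-step process} is a predictable process which is constant on each interval $(k2^{-n}T,(k+1)2^{-n}T]$. A \emph{clock} of order $n$ is an $n$-step process whose values are $\F_0$-measurable, independent, and uniform on $I$ or on a countable power of $I$.

For each $n$, consider a filtered space carrying a Brownian motion $\mathbf W^n$ with at most countably many components, a continuous adapted process $Z^n$ in a fixed Polish space, and a predictable process $e^n$ in a fixed compact metric space $E$. Adapted random measures and $\F_0$-measurable variables may be components of $Z^n$. Fix a countable dense set $\mathcal D\subset\mathcal C(E)$ containing $1$, and put
$$\Xi(Z^n,e^n):=\Big(Z^n,\ \Big(\int_0^\cdot g(e^n_s)ds\Big)_{g\in\mathcal D},\ \Big(\int_0^\cdot g(e^n_s)d\mathbf W^n_s\Big)_{g\in\mathcal D}\Big).$$
This sequence of continuous processes is tight if $(Z^n)$ is. By Doob's inequality, its convergence in law does not depend on the choice of $\mathcal D$. We realize a limit on path space, with its natural filtration, and write it $\Xi=(Z,\Lambda,N)$. Here $\Lambda$ is the predictable probability kernel obtained by differentiating the second component from the left.

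Consider the sets $(s,t]\times O\times G$ where $s,t$ are dyadic multiples of $T$, $O$ is a Borel set of paths determined at time $s$ with $\P(\Xi\in\partial O)=0$, and $G\subset E$ is Borel with $\E\int_0^T\Lambda_r(\partial G)dr=0$. Their finite unions form an algebra, which generates the predictable $\sigma$-field on $(0,T]$ up to null sets. A function is \emph{elementary} if it takes finitely many values and its level sets belong to this algebra.

\begin{lemma}\label{L1}
Assume that $\Xi^n:=\Xi(Z^n,e^n)$ converges in law to $\Xi=(Z,\Lambda,N)$.

{\rm (i)} $N$ is a martingale measure with intensity $\Lambda$.

{\rm (ii)} Let $\psi_t(z,e)$ be bounded, Borel, non-anticipative in $z$, and continuous in $(z,e)$. Then $\int_0^\cdot\psi_s(Z^n,e^n_s)ds$ and $\int_0^\cdot\psi_s(Z^n,e^n_s)d\mathbf W^n_s$ converge in law, jointly with $\Xi^n$, to the integrals of $\psi_s(Z,e)$ against $\Lambda_s(de)ds$ and $N$.

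{\rm (iii)} Let $\phi_t(\Xi,e)$ be predictable, with values in a compact metric space. There are predictable processes $\beta^n$ such that $\Xi(Z^n,(e^n,\beta^n))$ converges in law to $(Z,\Lambda^\phi,N^\phi)$, where $\Lambda^\phi,N^\phi$ are the images of $\Lambda,N$ under $e\mapsto(e,\phi_t(\Xi,e))$. If the $e^n$ are $n$-step, the $\beta^n$ can be chosen $n$-step. If $\phi$ is elementary, the convergence holds for $\beta^n_t=\phi_t(\Xi^n,e^n_t)$.

{\rm (iv)} If $e^n=(\tilde e^n,w^n)$, where $w^n$ is a clock of order $n$ independent of $\tilde e^n$, then $\Lambda_t$ is the product of its first marginal and the uniform measure.
\end{lemma}

The limits in (ii) and (iii) are functions of $\Xi$. Hence countably many such convergences hold jointly.

\begin{proof}
(i) The stochastic integrals have moments of all orders bounded in $n$. So the martingale property of these integrals, and of their products minus their brackets, passes to the limit when tested against bounded continuous functions of the past.

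(ii) If $z^n\to z$, then $\int_0^T\sup_e|\psi_s(z^n,e)-\psi_s(z,e)|ds\to0$. Also, $s\mapsto\psi_s(z,\cdot)$ is a limit of continuous functions in $L^1([0,T];\mathcal C(E))$. Hence the time integral is a continuous function of $(Z,\Lambda)$, which proves the first claim.

For the second, we argue with one component of $\mathbf W^n$. The stochastic integrals are tight. Add them to $Z^n$, and let $K$ be a joint limit point. As in (i), and by the first claim, $K$ is a martingale with $\langle K\rangle=\iint\psi^2d\Lambda_sds$ and $\langle K,N(g)\rangle=\iint\psi g\,d\Lambda_sds$. The last identity extends from $g$ to predictable integrands by the isometry. Therefore $K-\int\psi\,dN$ has zero bracket and vanishes.

(iii) Let $\phi$ be elementary. Each new coordinate of $\Xi(Z^n,(e^n,\beta^n))$ is a finite sum of terms of the form $1_O(\Xi^n)$ times an integral over $(s,t]$ of $(g1_G)(e^n)$, with $g$ continuous. For continuous $g'$ we have
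$$\E\int_0^T|g1_G-g'|^2(e^n_r)dr\longrightarrow\E\int_0^T\!\!\int_E|g1_G-g'|^2d\Lambda_rdr,$$
and the right side can be made arbitrarily small. Doob's inequality and the continuous mapping theorem give the claim.

A general $\phi$ is a limit of elementary functions $\phi^k$, in measure for $\Lambda_t(de)\,dt\,d\P$. Then $(\Lambda^{\phi^k},N^{\phi^k})\to(\Lambda^\phi,N^\phi)$ in probability. Take $\beta^n_t=\phi^{k(n)}_t(\Xi^n,e^n_t)$, where $k(n)\to\infty$ slowly enough for the laws to converge and for the dates of $\phi^{k(n)}$ to lie on the $n$-th dyadic grid.

(iv) Let $g,g'$ be continuous, with $g'$ of mean zero. By independence, $\E|\int_0^tg(\tilde e^n_s)g'(w^n_s)ds|^2\le C2^{-n}$.
\end{proof}

The next lemma turns a martingale measure into a white noise, by a Knothe--Rosenblatt rearrangement.

\begin{lemma}\label{L2}
Let $U,V$ be compact metric spaces. Let $N$ be an $\R^p$-valued martingale measure on $U\times V$ with intensity $\Lambda_t=\rho_t(dy)\kappa_t(y,dz)$, where $\rho,\kappa$ are atomless predictable kernels. There is a predictable map $\Theta_t(y,z)=(\iota_t(y),\jmath_t(y,z))$ which sends $\Lambda_t$ to $du\,dv$ and has a predictable inverse modulo null sets. The map $\iota_t$ depends only on $\rho_t$, and is the identity if $U=I$ and $\rho_t$ is uniform. The formula $B(g):=\int g\circ\Theta\,dN$ defines a white noise, and $\int\psi\,dB=\int\psi\circ\Theta\,dN$ for all square integrable predictable $\psi$.
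\end{lemma}

\begin{proof}
Identify $U$ and $V$ with $I$ by fixed Borel isomorphisms. Let $\iota_t$ and $\jmath_t(y,\cdot)$ be the distribution functions of $\rho_t$ and $\kappa_t(y,\cdot)$. The distribution function of an atomless law sends it to the uniform law, and the quantile function inverts it almost everywhere. The brackets of $B$ are then those of a white noise. The last identity holds for simple integrands, and extends by the isometry.
\end{proof}

\subsection{Limits of symmetric systems}

For each $n$, consider a filtered space with independent Brownian motions $W^0$ in $\R^{p_0}$ and $W^1,W^2,\dots$ in $\R^{p_1}$, and independent $\F_0$-measurable variables $\zeta^1,\dots,\zeta^n$ of law $\lambda$. It also carries an adapted random probability $M^n$ and, for $i\le n$, predictable $A$-valued processes $\alpha^{i,n}$ and continuous adapted processes $X^{i,n}$. Finally, it carries a clock $(w^{i,n})_{i\ge1}$ of order $n$, independent of all these objects.

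We say that continuous adapted processes $Y^n$ \emph{follow} predictable $A$-valued processes $\beta^n$ if
$$\Big\|Y^n-\zeta^1-\int_0^\cdot b_s(Y^n,\beta^n_s,M^n)ds-\int_0^\cdot\sigma_s(Y^n,\beta^n_s,M^n)\,d(W^1,W^0)_s\Big\|\longrightarrow0$$
in probability. Such a sequence is tight. We write $\mathcal R(x,\beta,m):=\xi(x,m)+\int_0^Tf_t(x,\beta_t,m)dt$ and $J^n:=\E\,\mathcal R(X^{1,n},\alpha^{1,n},M^n)$, and we consider the following conditions.
\begin{itemize}
\item[(a)] The law of $\big(W^0,M^n,(\zeta^i,W^i,\alpha^{i,n},X^{i,n})_{i\le n}\big)$ is invariant under permutations of the labels $i$, and this family is independent of $(W^i)_{i>n}$.
\item[(b)] $X^{1,n}$ follows $\alpha^{1,n}$.
\item[(c)] $\E[M^n]=\Law(X^{1,n})$, and $M^n(\varphi)-\frac1n\sum_{i\le n}\varphi(X^{i,n})\to0$ in probability for all $\varphi\in\mathcal C_b(\X)$.
\item[(d)] Every sequence $\beta^n$ is followed by some $Y^n$ with $\limsup_n\big(\E\,\mathcal R(Y^n,\beta^n,M^n)-J^n\big)\le0$. If all the $\alpha^{i,n}$ are $n$-step, this is required only for $n$-step $\beta^n$.
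\end{itemize}

\begin{proposition}\label{P}
Let Assumption \ref{A1} and {\rm (a)--(c)} hold. Every subsequence has a further subsequence along which $(W^0,M^n)\to(W^0,M)$ in law and $J^n\to J(\alpha,M)$, for some set-up and some control $\alpha$ satisfying the consistency condition. If {\rm (d)} holds as well, they form a solution of the MFG.
\end{proposition}

\begin{proof}
{\bf 1.} \emph{The limit system.} For $i>n$ put $X^{i,n}=0$ and $\alpha^{i,n}=a_*$. Let
$$E:=(A\times I)^{\{1,2,\dots\}},\qquad e^n:=(\alpha^{i,n},w^{i,n})_{i\ge1},\qquad Z^n:=\big(M^n,(X^{i,n})_{i\ge1}\big).$$
We denote the points of $E$ by $(a^i,w^i)_{i\ge 1}$. Let $\mathcal D$ be the $\mathbb Q$-algebra generated by $1$ and the functions $g(a^i,w^i)$, for $i\ge1$ and $g$ in a countable dense subset of $\mathcal C(A\times I)$. By (a)--(c) and Lemma \ref{app} (i), $(Z^n)$ is tight. Along a subsequence, $\Xi(Z^n,e^n)$ converges to
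$$\Xi=\big(M,(X^i)_{i\ge1},\Lambda,(N^i)_{i\ge0}\big),$$
where $N^i$ comes from $W^i$. Let $\FF$ be the filtration of $\Xi$. The $X^i_0$ are independent with law $\lambda$. We put $\zeta:=X^1_0$ and $N:=(N^1,N^0)$. By Lemma \ref{L1} (ii),
\begin{equation}\label{lim}
X^1_t=\zeta+\int_0^t\!\!\int_Eb_s(X^1,a^1,M)\,d\Lambda_s\,ds+\int_0^t\!\!\int_E\sigma_s(X^1,a^1,M)\,dN,
\end{equation}
and $J^n$ tends to the corresponding reward. By (a) and the variance bound for sampling without replacement, the averages of $\varphi(X^{i,n})$ over $i\le k$ and over $i\le n$ differ by at most $\|\varphi\|_\infty/\sqrt k$ in $L^2$. With (c), this gives
\begin{equation}\label{lln}
\E\Big|\frac1k\sum_{i\le k}\varphi(X^i)-M(\varphi)\Big|^2\le\frac{\|\varphi\|_\infty^2}{k},\qquad\varphi\in\mathcal C_b(\X).
\end{equation}

{\bf 2.} \emph{Averaging over the labels.} For a set $L\subset\{1,2,\dots\}$, let $\FF^L$ be the filtration generated by $M$, by the $X^i$ for $i\in L$, and by $\iint g\,d\Lambda_sds$ and $N^i(g)$ for $i\in L\cup\{0\}$ and $g\in\mathcal D$ depending only on the coordinates in $L$. We set
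$$\GG:=\FF^{\{2,3,\dots\}}.$$
Write $E=U\times V$, where $V$ is the factor with label $1$, and denote the points of $E$ also by $(y,z)$.

Finite permutations of the labels act on $E$ and on the paths of $\Xi$. For a transposition $\tau$, extended by $\tau0=0$, the action fixes $M$, replaces $\Lambda$ by its image under $\tau$, and satisfies $X^i\circ\tau=X^{\tau i}$ and $N^i(g)\circ\tau=N^{\tau i}(g\circ\tau)$. By (a) it preserves $\P$. The simultaneous action on $(\omega,e)$ therefore preserves the measure $\nu:=\Lambda_t(de)\,dt\,d\P$. Moreover
$$\Big(\int\psi\,dN^i\Big)\circ\tau=\int\psi\circ\tau\,dN^{\tau i},$$
first for simple integrands and then by the isometry.

Let $\tau_j$ exchange $1$ and $j$, and put $\mathcal A_k\chi:=\frac1k\sum_{j=2}^{k+1}\chi\circ\tau_j$. We claim that
\begin{equation}\label{avg}
\mathcal A_k\chi\longrightarrow\E[\chi|\G_T]\quad\text{in }L^2(\P),\qquad\text{for all }\chi\in L^2(\P),
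\end{equation}
and that the limit is $\G_t$-measurable if $\chi$ is $\F_t$-measurable. Both sides are contractions in $\chi$, so we may suppose that $\chi$ is $\F_t^{\{1,\dots,r\}}$-measurable. The variables $\chi\circ\tau_j$, $j>r$, are then $\G_t$-measurable and exchangeable. Their pairwise scalar products are equal, so their Ces\`aro means form a Cauchy sequence in $L^2$. If $\chi'$ is bounded and $\F_T^{\{2,\dots,r'\}}$-measurable, then $\E[\chi'\,(\chi\circ\tau_j)]=\E[\chi'\chi]$ for $j>r'$. This identifies the limit.

The same argument applies in $L^2(\nu)$. For a predictable $\psi\in L^2(\nu)$, it shows that $\mathcal A_k\psi\to\bar\psi$, where $\bar\psi$ is the orthogonal projection of $\psi$ on the $\GG$-predictable functions of $(t,\omega,y)$.

Now let $\psi=(\psi^1,\psi^0)$ be predictable, square integrable and $\R^p$-valued. With integrals over $[0,T]\times E$,
$$\mathcal A_k\Big(\int\psi\cdot dN\Big)=\frac1k\sum_{j=2}^{k+1}\int(\psi^1\circ\tau_j)\cdot dN^j+\int\mathcal A_k\psi^0\cdot dN^0 .$$
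The terms of the sum are orthogonal and have the same norm, so their mean tends to $0$. By \eqref{avg},
\begin{equation}\label{proj}
\E\Big[\int\psi\cdot dN\,\Big|\,\G_T\Big]=\int\bar\psi^0\cdot dN^0 .
\end{equation}

{\bf 3.} \emph{The set-up.} Disintegrate $\Lambda_t=\rho_t(dy)\kappa_t(y,dz)$. The marginal $\rho$ is $\GG$-predictable. By Lemma \ref{L1} (iv), both kernels can be chosen atomless. Let $\Theta$ and $B$ be given by Lemma \ref{L2}, and let $\alpha_t(u,v)$ be the coordinate $a^1$ of $\Theta_t^{-1}(u,v)$. Then \eqref{lim} says that $X^1=X^{\alpha,M}$, and $J^n\to J(\alpha,M)$. The Brownian motion $W^0$ associated with $B$ is $N^0(1)$.

We check Definition \ref{setup}. The common part of $B$ consists of the integrals $\int g(\iota_t(y))\cdot dN^0$, which are $\GG$-adapted. By \eqref{avg} and the law of large numbers, $\E[\varphi(\zeta)|\G_T]=\lambda(\varphi)$ for bounded $\varphi$. This proves Item 1. Item 2 is the measurability statement which follows \eqref{avg}.

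For Item 3, take $h\in H^\perp$, $s<t$, $F\in\F_s$ and $\psi:=1_F1_{(s,t]}\,h\circ\Theta$. We have
$$\int_V h^0(\Theta_r(y,z))\,\kappa_r(y,dz)=\int_Ih^0(\iota_r(y),v)\,dv=0\qquad\text{for $\rho_r$-a.e.\ }y.$$
Hence $\bar\psi^0=0$, and \eqref{proj} gives $\E[1_F(B_t(h)-B_s(h))|\G_T]=0$, as required.

Finally, \eqref{avg} and \eqref{lln} give $\E[\varphi(X^1)|\G_T]=M(\varphi)$. This is the consistency condition.

{\bf 4.} \emph{Optimality.} Assume (d), and let $\beta$ be a control. Lemma \ref{L1} (iii), applied to $\phi_t:=\beta_t\circ\Theta_t$, provides processes $\beta^n$, which are $n$-step if the $\alpha^{i,n}$ are. Let $Y^n$ be given by (d). Add $Y^n$ to $Z^n$, and extract a limit $((Z,Y),\Lambda^\phi,N^\phi)$ of $\Xi((Z^n,Y^n),(e^n,\beta^n))$.

By Lemma \ref{L1} (i), $B$ is still a white noise in the filtration enlarged by $Y$. By Lemmas \ref{L1} (ii) and \ref{L2}, $Y$ solves \eqref{sde} with the control $\beta$. Assumption \ref{A1} (ii) gives $Y=X^{\beta,M}$. Therefore
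$$J(\beta,M)=\lim_n\E\,\mathcal R(Y^n,\beta^n,M^n)\le\lim_nJ^n=J(\alpha,M).\qedhere$$
\end{proof}

\subsection{Discretized equilibria and proof of existence}

In \cite{CDL,BT}, one conditions on a discretization of $W^0$, while the state is still driven by $W^0$ itself. We discretize the noise in the dynamics as well. The players are then exactly independent given the discrete common noise, which is what yields condition (c).

\begin{proof}[Proof of Theorem \ref{T1}]
{\bf 1.} \emph{The discrete game.} Fix $n$, and let $h:=2^{-n}T$ and $t_k:=kh$. Let $\hat\zeta$ be a function of $\zeta$ with finitely many values, chosen so that $\hat\zeta\to\zeta$ in probability as $n\to\infty$. Let $\gamma_k=(\gamma^1_k,\gamma^0_k)$ be obtained by applying an odd function with finitely many values to each coordinate of $\Delta_kW:=W_{t_k}-W_{t_{k-1}}$, chosen so that $\E|\gamma_k-\Delta_kW|^2\le h/n$. Put $(b^n,\sigma^n)_t:=0$ for $t\le t_1$, and
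$$(b^n,\sigma^n)_t:=\frac1h\int_{t_{k-1}}^{t_k}(b,\sigma)_s\,ds\qquad\text{for }t\in(t_k,t_{k+1}],\ k\ge1 .$$
Suppose that $m\in\Prob(\X)$ is given and that the action $a_k$ is used on $(t_k,t_{k+1}]$. The discrete state $X$ equals $\hat\zeta$ on $[0,t_1]$, is affine between grid points, and satisfies
\begin{equation}\label{euler}
X_{t_{k+2}}-X_{t_{k+1}}=b^n_{t_{k+1}}(X,a_k,m)\,h+\sigma^n_{t_{k+1}}(X,a_k,m)\,\gamma_{k+1},\qquad0\le k\le2^n-2 .
\end{equation}
The delay makes $X$ adapted. A pure strategy gives each $a_k$ as a function of $(\hat\zeta,\gamma_1,\dots,\gamma_k)$. The set $S$ of pure strategies is a finite power of $A$, hence compact.

Let $\varpi\in\Prob(S)$, and draw the strategy from $\varpi$ independently of $(\zeta,W)$. The path $X_{\wedge t_{k+1}}$ involves only the strategy, $m_{\wedge t_k}$, $\hat\zeta$ and $\gamma_1,\dots,\gamma_k$. By induction on $k$, there is a unique function $M^\varpi$ of $\gamma^0=(\gamma^0_k)_k$ such that \eqref{euler} with $m=M^\varpi$ gives $\Law(X|\gamma^0)=M^\varpi$. The same induction shows that $M^\varpi$ is adapted and continuous in $\varpi$.

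The expected reward $j(s,\varpi)$ of a pure strategy $s$ against $M^\varpi$ is thus continuous on $S\times\Prob(S)$. The correspondence which maps $\varpi$ to the set of probabilities carried by the maximizers of $j(\cdot,\varpi)$ has a closed graph and nonempty convex values. By the Kakutani--Fan--Glicksberg theorem it has a fixed point $\varpi_n$, as in Mas-Colell \cite{MC}.

Let $M^n:=M^{\varpi_n}$. Let each player $i\le n$ draw a strategy from $\varpi_n$ independently at time $0$, and run \eqref{euler} with $(\zeta^i,W^i,W^0)$ and $m=M^n$. This defines $\alpha^{i,n}$ and $X^{i,n}$. Given $W^0$, the $X^{i,n}$ are independent with law $M^n$. Hence (a) and (c) hold.

{\bf 2.} \emph{Conditions {\rm (b)} and {\rm (d)}.} Let $\beta^n$ be $n$-step, and let $Y^n$ be the corresponding solution of \eqref{euler} for player $1$, with $m=M^n$. Since $\gamma_{k+1}$ is independent of $\F_{t_k}$, backward induction gives
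$$\E\,\mathcal R(Y^n,\beta^n,M^n)\le\max_{s\in S}j(s,\varpi_n)=J^n .$$
It remains to show that $Y^n$ follows $\beta^n$. The choice $\beta^n=\alpha^{1,n}$ will then give (b). With $W=(W^1,W^0)$, let
$$\tilde Y^n:=\zeta^1+\int_0^\cdot b^n_s(Y^n,\beta^n_s,M^n)ds+\int_0^\cdot\sigma^n_s(Y^n,\beta^n_s,M^n)dW_s .$$
This sequence is tight, and
$$Y^n_{t_{k+1}}-\tilde Y^n_{t_k}=\hat\zeta^1-\zeta^1+\sum_{l=1}^{k}\sigma^n_{t_l}(Y^n,\beta^n_{t_l},M^n)(\gamma_l-\Delta_lW).$$
The sum is a martingale in $k$, with second moment at most $C/n$. Doob's inequality and the tightness of $(\tilde Y^n)$ give $\|Y^n-\tilde Y^n\|\to0$ in probability. So $(Y^n)$ is tight. In particular $(X^{1,n})$ is tight, and hence so is $(M^n)$.

For a compact $K\subset\X\times A\times\Prob(\X)$, the restriction of $(b,\sigma)$ to $K$ belongs to $L^2([0,T];\mathcal C(K))$, and its shifted averages $(b^n,\sigma^n)$ converge to it in that space. By tightness and boundedness, replacing $(b^n,\sigma^n)$ by $(b,\sigma)$ in the definition of $\tilde Y^n$ causes an error which tends to $0$ in probability. Thus $Y^n$ follows $\beta^n$, and Proposition \ref{P} applies.
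\end{proof}

\section{The limit of $n$-player games}\label{S4}

\subsection{The $n$-player game}

Let $\Wass$ be the quadratic Wasserstein distance on $\Prob(\X)$, with values in $[0,\infty]$.

\begin{assumption}\label{A2}
Assumption \ref{A1} {\rm (i)} holds, and for some constant $C$,
$$|(b,\sigma)_t(x,a,m)-(b,\sigma)_t(x',a,m')|\le C\big(\|x-x'\|+\Wass(m,m')\big).$$
\end{assumption}

The $n$-player game is played on a filtered space with independent Brownian motions $W^0,\dots,W^n$ and independent $\F_0$-measurable variables $\zeta^1,\dots,\zeta^n$ of law $\lambda$. We call the game \emph{Brownian} if these objects generate the filtration. A strategy is a predictable $A$-valued process. A profile $\boldsymbol\alpha=(\alpha^1,\dots,\alpha^n)$ determines the states by
$$dX^i_t=b_t(X^i,\alpha^i_t,\mu^n)dt+\sigma_t(X^i,\alpha^i_t,\mu^n)\,d(W^i,W^0)_t,\qquad X^i_0=\zeta^i,\qquad\mu^n:=\frac1n\sum_{i\le n}\delta_{X^i}.$$
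The reward of player $i$ is $J_i(\boldsymbol\alpha):=\E\,\mathcal R(X^i,\alpha^i,\mu^n)$. The regret of this player and the mean reward are
$$\eps_i(\boldsymbol\alpha):=\sup_\beta J_i(\beta,\boldsymbol\alpha^{-i})-J_i(\boldsymbol\alpha),\qquad\bar J(\boldsymbol\alpha):=\frac1n\sum_{i\le n}J_i(\boldsymbol\alpha).$$

\subsection{Characterization of the limit}

\begin{theorem}\label{T2}
Let Assumption \ref{A2} hold.

{\rm (i)} Let $\boldsymbol\alpha^n$ be profiles, on arbitrary filtered spaces, such that $\frac1n\sum_i\eps_i(\boldsymbol\alpha^n)\to0$. Every subsequence has a further subsequence along which
\begin{equation}\label{conv}
(W^0,\mu^n)\longrightarrow(W^0,M)\ \text{ in law},\qquad\bar J(\boldsymbol\alpha^n)\longrightarrow J(\alpha,M),
\end{equation}
for some solution of the MFG.

{\rm (ii)} Conversely, for every solution of the MFG there are profiles $\boldsymbol\alpha^n$ of the Brownian games such that $\max_i\eps_i(\boldsymbol\alpha^n)\to0$ and \eqref{conv} holds along the whole sequence.
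\end{theorem}

\begin{corollary}\label{C}
Let Assumption \ref{A2} hold.

{\rm (i)} The Brownian $n$-player games have $\eps_n$-Nash equilibria with $\eps_n\to0$.

{\rm (ii)} The supremum of $J(\alpha,M)$ over all set-ups and controls satisfying the consistency condition is attained, and it equals $\lim_n\sup_{\boldsymbol\alpha}\bar J(\boldsymbol\alpha)$.
\end{corollary}

\section{Proof of Theorem \ref{T2}}\label{S5}

\subsection{Limits of approximate Nash equilibria}

Suppose that one player changes strategy, and let $\tilde X^j$ and $\tilde\mu^n$ be the new states and empirical measure. As $b,\sigma$ are bounded, the state of that player changes by a bounded amount in $L^2$. Gronwall's lemma, applied to the other players, gives
\begin{equation}\label{one}
\E\,\Wass^2(\tilde\mu^n,\mu^n)\le\frac1n\sum_{j\le n}\E\|\tilde X^j-X^j\|^2\le\frac Cn .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2} {\rm (i)}]
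Adjoin an independent uniform permutation to $\F_0$, and relabel the players with it. Adjoin also an independent clock and independent Brownian motions $W^i$, $i>n$. With $M^n:=\mu^n$, conditions (a)--(c) hold and $J^n=\bar J(\boldsymbol\alpha^n)$.

Let the new player $1$ deviate to $\beta^n$, with resulting state $Y^n$. Conditioning on the adjoined randomness shows that the gain is at most $\frac1n\sum_i\eps_i(\boldsymbol\alpha^n)$. By \eqref{one}, $Y^n$ follows $\beta^n$. By \eqref{one} and Lemma \ref{app} (ii), replacing $\tilde\mu^n$ by $\mu^n$ in the reward causes a vanishing error. So (d) holds, and Proposition \ref{P} applies.
\end{proof}

\subsection{Reduction to finitely many public signals}

A control is \emph{simple} if, for some dyadic grid $(t_k)$, it equals $\mathbf a_k$ on $(t_k,t_{k+1}]$, where $\mathbf a_k$ is $\F_{t_k}$-measurable with values in a finite set of dyadic step functions from $I^2$ to $A$. Every control is a limit in measure of simple ones. Suppose that Assumption \ref{A1} (i) holds and that $b,\sigma$ are locally Lipschitz in $x$, uniformly in $(t,a,m)$. By localization and Gronwall's lemma, $\beta^j\to\beta$ in measure then implies
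\begin{equation}\label{stab}
\E\|X^{\beta^j,M}-X^{\beta,M}\|^2\to0,\qquad J(\beta^j,M)\to J(\beta,M).
\end{equation}
We set $\mathcal H_t:=\G_t\vee\sigma(\zeta,B_{\wedge t})$.

\begin{lemma}\label{simple}
Under these conditions, consider a set-up, and adjoin to $\F_0$ an independent uniform variable $\vartheta$. For every simple control of the original set-up, there are real $\G_{t_k}$-measurable variables $S_k$ and a simple control of the form
$$\tilde{\mathbf a}_k=\Phi_k(\zeta,\vartheta,S_0,\dots,S_k,B_{\wedge t_k})$$
which has the same reward, and whose state has the same conditional law given $\G_T$. Consequently, $\sup_\beta J(\beta,M)$ equals the supremum over $(\mathcal H_t)$-predictable controls.
\end{lemma}

\begin{proof}
Let $\chi$ be bounded and $\G_T$-measurable, and let $\chi'$ be a bounded function of the increments of $B^\perp$ after $t$. Items 2 and 3 of Definition \ref{setup} give $\E[\chi\chi'|\F_t]=\E[\chi']\,\E[\chi|\G_t]$. Hence $\F_t$ and $\mathcal H_T$ are conditionally independent given $\mathcal H_t$.

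The conditional law of $(\mathbf a_0,\dots,\mathbf a_k)$ given $\mathcal H_T$ is therefore $\mathcal H_{t_k}$-measurable. It is a Borel function of $\zeta$, $B_{\wedge t_k}$ and one real $\G_{t_k}$-measurable variable $S_k$. Using $\vartheta$, draw $\tilde{\mathbf a}_0,\tilde{\mathbf a}_1,\dots$ successively according to these laws. The two controls have the same conditional law given $\mathcal H_T$. By Picard iteration, so do the two pairs formed by control and state. The last claim follows from \eqref{stab}, by conditioning on $\vartheta$.
\end{proof}

From now on Assumption \ref{A2} is in force.

\begin{lemma}\label{signals}
Consider a set-up and a control $\alpha$ satisfying the consistency condition, and let $\eps>0$. After adjoining independent randomness, there are a dyadic grid $(t_k)$, uniform variables $\vartheta$ and $\eta=(\eta_k)_k$, a simple control $\hat\alpha$ and a random probability $\hat M$ with the following properties.

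{\rm (i)} $\vartheta$ is $\F_0$-measurable, $\eta_k$ is $\G_{t_k}$-measurable, and $\zeta,\vartheta,B,\eta_0,\eta_1,\dots$ are independent.

{\rm (ii)} On $(t_k,t_{k+1}]$ we have $\hat\alpha=\Phi_k(\zeta,\vartheta,\eta_0,\dots,\eta_k,B_{\wedge t_k})$, where $\Phi_k$ is continuous almost everywhere for the law of its arguments.

{\rm (iii)} $\hat M=\Law(X^{\hat\alpha,\hat M}|B^c,\eta)$. In particular $\hat M=\Psi(B^c,\eta)$ for a Borel map $\Psi$, and $\hat M_{\wedge t}$ involves only $B^c_{\wedge t}$ and the $\eta_k$ with $t_k\le t$.

{\rm (iv)} $\E\,\Wass^2(\hat M,M)$, $|J(\hat\alpha,\hat M)-J(\alpha,M)|$ and $\sup_\beta|J(\beta,\hat M)-J(\beta,M)|$ are at most $\eps$.
\end{lemma}

\begin{proof}
For a control $\beta$, put
$$\delta(\beta):=\E\,\Wass^2\big(\Law(X^{\beta,M}|\G_T),M\big)+|J(\beta,M)-J(\alpha,M)| .$$
We have $\delta(\alpha)=0$. By \eqref{stab} and Lemma \ref{simple}, $\delta$ takes arbitrarily small values on controls of the form given in that lemma. Fix such a control.

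Adjoin independent uniform variables to $\G_0$ and $\F_0$. By Lemma \ref{app} (iii), we construct successively $\G_{t_k}$-measurable uniform variables $\eta_k$, each independent of $(B^c_{\wedge t_k},\eta_0,\dots,\eta_{k-1})$, such that $S_k$ is a function of $(B^c_{\wedge t_k},\eta_0,\dots,\eta_k)$. The increments of $B^c$ after $t_k$ are independent of $\G_{t_k}$, so $B^c,\eta_0,\eta_1,\dots$ are independent. Also $\zeta$, $\vartheta$, $B^\perp$ and $\G_T$ are independent. This gives (i).

The control now has the form in (ii), with Borel $\Phi_k$. Approximate the level sets of $\Phi_k$ by sets with null boundary. By \eqref{stab}, we obtain $\hat\alpha$ as in (ii) with $\delta(\hat\alpha)$ arbitrarily small.

Iterate the map $X\mapsto X^{\hat\alpha,\Law(X|\G_T)}$, starting from the constant path $\zeta$. The iterates converge by the usual Lipschitz estimate. They are non-anticipative functions of $(\zeta,\vartheta,B,\eta)$, so their conditional laws given $\G_T$ are non-anticipative functions of $(B^c,\eta)$. The limit gives (iii). Moreover,
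$$\E\,\Wass^2(\hat M_{\wedge t},M_{\wedge t})\le2\E\|X^{\hat\alpha,\hat M}-X^{\hat\alpha,M}\|_t^2+2\delta(\hat\alpha)\le C\int_0^t\E\,\Wass^2(\hat M_{\wedge s},M_{\wedge s})ds+2\delta(\hat\alpha).$$
Hence $\E\,\Wass^2(\hat M,M)\le C\delta(\hat\alpha)$, and then $\sup_\beta\E\|X^{\beta,\hat M}-X^{\beta,M}\|^2\le C\delta(\hat\alpha)$. By Lemma \ref{app} (i) and (ii), property (iv) holds once $\delta(\hat\alpha)$ is small enough.
\end{proof}

\subsection{Construction of approximate Nash equilibria}

\begin{proof}[Proof of Theorem \ref{T2} {\rm (ii)}]
Fix a solution and $\eps>0$, and apply Lemma \ref{signals}. Conditioning on the adjoined randomness shows that $\alpha$ is still optimal. By Lemma \ref{signals} (iv),
\begin{equation}\label{epsopt}
J(\beta,\hat M)\le J(\hat\alpha,\hat M)+2\eps\qquad\text{for every control }\beta .
\end{equation}

{\bf 1.} \emph{The strategies.} We first give the players some independent random devices. These are uniform variables $\vartheta^i$ and a clock $(u^n,v^{1,n},v^{2,n},\dots)$ of order $n$, all known at time $0$, and uniform variables $\eta_k$ revealed at the times $t_k$. For $h$ in the basis of $H$, put
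$$B^{i,n}(h):=\int_0^\cdot h(u^n_s,v^{i,n}_s)\cdot d(W^i,W^0)_s .$$
The coordinates with $h\in H^c$ do not depend on $i$, and we denote them by $B^{c,n}$. Player $i$ uses the strategy
$$\alpha^{i,n}_t:=\Phi_k\big(\zeta^i,\vartheta^i,\eta_0,\dots,\eta_k,B^{i,n}_{\wedge t_k}\big)(u^n_t,v^{i,n}_t),\qquad t\in(t_k,t_{k+1}].$$
Let $X^{i,n}$ be the states. We claim that
\begin{equation}\label{step1}
(\mu^n,B^{c,n},\eta)\to(\hat M,B^c,\eta)\ \text{ in law},\qquad J_1(\boldsymbol\alpha^n)\to J(\hat\alpha,\hat M).
\end{equation}

Apply Lemma \ref{L1} in the filtration enlarged by $\eta$, with $e^n$ the clock and $Z^n:=(\mu^n,\eta,(X^{i,n},\vartheta^i)_i)$, using dummy components for $i>n$ as before. Along a convergent subsequence, the limit intensity is uniform. The limits $B^i$ of the $B^{i,n}$ are therefore white noises with the same common part $B^c$. For $i\ne j$,
$$\langle B^i(h),B^j(g)\rangle_t=t\int_I\Big(\int_Ih^0(u,v)dv\Big)\cdot\Big(\int_Ig^0(u,v)dv\Big)du .$$
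By L\'evy's theorem, their individual parts are independent of each other, of $B^c$, and of the variables $\eta,\zeta^i,\vartheta^i$.

By Lemma \ref{signals} (ii), the strategies come from elementary functions. Lemma \ref{L1} (ii) and (iii) then show that the limit $X^i$ solves \eqref{sde} with the noise $B^i$, the limit $\mu$ of $\mu^n$, and the control $\hat\alpha^i$ built from $(\zeta^i,\vartheta^i,\eta,B^i)$. Let $\hat X^i$ solve the same equation with $\hat M=\Psi(B^c,\eta)$ in place of $\mu$. Given $(B^c,\eta)$, the $\hat X^i$ are independent with law $\hat M$, so their empirical measures converge a.s.\ to $\hat M$.

The system is symmetric, so \eqref{lln} holds for $\mu$. By the Borel--Cantelli lemma, $k^{-2}\sum_{i\le k^2}\delta_{X^i}\to\mu$ a.s. The lower semicontinuity of $\Wass$ and Fatou's lemma give
$$\E\,\Wass^2(\mu_{\wedge t},\hat M_{\wedge t})\le\sup_i\E\|X^i-\hat X^i\|_t^2\le C\int_0^t\E\,\Wass^2(\mu_{\wedge s},\hat M_{\wedge s})ds .$$
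The middle term is finite, so $\mu=\hat M$ and $X^i=\hat X^i$. This proves \eqref{step1}.

{\bf 2.} \emph{Deviations.} We show that $\limsup_n\eps_1(\boldsymbol\alpha^n)\le2\eps$. By symmetry, all the regrets are equal. Let player $1$ deviate to $\beta^n$, with resulting state $Y^n$. By \eqref{one}, we may keep $\mu^n$ in the dynamics and in the reward of $Y^n$, up to vanishing errors.

Let $w^n$ be a new independent clock. Apply Lemma \ref{L1}, again in the filtration enlarged by $\eta$, with
$$e^n:=(u^n,\beta^n,w^n)\in I\times(A\times I),\qquad Z^n:=(Y^n,\mu^n,\eta),\qquad\mathbf W^n:=(W^1,W^0).$$
Let $(Y,\mu,\eta,\Lambda,N)$ be a limit point. Let $\F_t$ be generated by $(Y,\mu,\Lambda,N)$ up to time $t$ and by the $\eta_k$ with $t_k\le t$. In this filtration, use Lemma \ref{L2} with $U=I$, $V=A\times I$ and $\iota$ the identity. As in the proof of Proposition \ref{P}, we obtain a white noise $B$ and a control $\beta$ such that $Y=X^{\beta,\mu}$ with $\zeta:=Y_0$, and such that the rewards of the deviations tend to $J(\beta,\mu)$. The common part $B^c$ is the limit of $B^{c,n}$, so $\mu=\Psi(B^c,\eta)$ by \eqref{step1}.

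The variable $\eta_k$ is independent of the family formed by $\eta_0,\dots,\eta_{k-1}$ and $(Y,\mu,\Lambda,N)$ up to time $t_k$, because this holds before the limit. By induction along the grid, for each $t$ the following four objects are independent: $\F_t$, the family of the $\eta_k$ with $t_k>t$, the increments of $B^c$ after $t$, and those of $B^\perp$. Hence we have a set-up, with $\G_t$ generated by $B^c_{\wedge t}$ and the $\eta_k$ with $t_k\le t$.

By Lemma \ref{simple}, $J(\beta,\mu)$ is at most the supremum over controls which are non-anticipative functions of $(\zeta,B,\eta)$. The law of $(\zeta,B,\eta,\mu)$ is that of $(\zeta,B,\eta,\hat M)$ in Lemma \ref{signals}. So these controls can be used there with the same rewards, and \eqref{epsopt} gives $J(\beta,\mu)\le J(\hat\alpha,\hat M)+2\eps$. Together with \eqref{step1}, this proves the claim.

{\bf 3.} \emph{Removing the devices.} Fix $n$, let $\mathbf W:=(W^0,\dots,W^n)$, and let $\delta>0$ be smaller than the mesh of the grid. Consider the windows $(t_k,t_k+\delta]$. The devices revealed at $t_k$, together with the increments of $\mathbf W$ on the $k$-th window, have an atomless law on a Polish space. Any two such laws are Borel isomorphic \cite[Theorem 17.41]{Ke}. So this variable can be coded bijectively as a Brownian path on the window.

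Let $\mathbf W'$ have the coded increments on the windows, and the increments of $\mathbf W$ elsewhere. It is a Brownian motion independent of the $\zeta^i$. The filtration generated by $\mathbf W'$ and the $\zeta^i$ agrees with the filtration of Step 1 on each $[t_k+\delta,t_{k+1})$. Therefore the game of Step 1 and the Brownian game driven by $\mathbf W'$ have the same strategies equal to $a_*$ on the windows.

In either game, set all strategies equal to $a_*$ on the windows, and set $b$, $\sigma$ and $f$ equal to $0$ there. By Gronwall's lemma, this changes the states by $O(\sqrt\delta)$ in $L^2$, uniformly over profiles. By Lemma \ref{app} (ii), it changes the rewards by $o(1)$ as $\delta\to0$, also uniformly. The two modified games are identical. Moreover $\mathbf W'-\mathbf W\to0$ uniformly, in probability.

Thus $\boldsymbol\alpha^n$, reset to $a_*$ on the windows, is a profile of the Brownian game. For small $\delta$, its regrets, its rewards and its law of $(W^0,\mu^n)$ are arbitrarily close to those in Steps 1 and 2. Lemma \ref{signals} (iv) and a diagonal argument as $\eps\to0$ complete the proof.
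\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Part (i) combines Theorems \ref{T1} and \ref{T2} (ii). For (ii), let $V_n:=\sup_{\boldsymbol\alpha}\bar J(\boldsymbol\alpha)$. Steps 1 and 3 above do not use optimality, so $\liminf_nV_n\ge J(\alpha,M)$ whenever the consistency condition holds. Conversely, relabel nearly optimal profiles at random. Proposition \ref{P}, without (d), gives a consistent pair with $J(\alpha,M)=\limsup_nV_n$.
\end{proof}

\section{Two examples}\label{S6}

In both examples, the population must choose a point of a circle whose average is forced to be the centre. Related mechanisms underlie the non-existence examples of Harris, Reny \& Robson \cite{HRR} and Levy \& McLennan \cite{LM} in discrete time.

We take $p_1=p_0=1$, $\sigma^1=0$ and $\lambda=\delta_0$. We identify $\mathbb C$ with $\R^2$, with scalar product $\langle\cdot,\cdot\rangle$, and write $[z]$ for the projection on the closed unit disc. This truncation makes the coefficients bounded, and is inactive along the state processes. For $x\in\mathbb C$ and $w\in\R$, let
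$$D(x,w):=\big|x-|x|e^{\ii w}\big| .$$
Where $D>0$, let $\theta^*(x,w)$ be the unique point of $(-1,1)$ such that $e^{\ii(\pi\theta^*+w)}=-x/|x|$. Elsewhere let $\theta^*=0$. The function $\theta^*$ is continuous on $\{D>0\}$. Below it always appears with the factor $D$, so the rewards are continuous.

\begin{lemma}\label{null}
Let $x$ be an adapted $\mathbb C$-valued process with $1$-Lipschitz paths, in a filtration where $W^0$ is a Brownian motion. For each $t>0$, we have $D(x_t,W^0_t)>0$ a.s.\ on $\{x_t\ne0\}$.
\end{lemma}

\begin{proof}
Let $0<r<\min(\delta,t)$. On the event $\{|x_t|\ge2\delta,\ D(x_t,W^0_t)=0\}$, the point $e^{\ii W^0_t}$ is within $r/\delta$ of $x_{t-r}/|x_{t-r}|$. Given the past at time $t-r$, this point has a density of order at most $r^{-1/2}$ on the circle. So the event has probability $O(\sqrt r/\delta)$. Let $r\to0$, and then $\delta\to0$.
\end{proof}

\subsection{Deviations must not anticipate the population}

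Let $T=2$. The action is $(z,\theta)$, with $z\in\mathbb C$, $|z|\le1$ and $\theta\in[-1,1]$. The state is $(S,Y,w)\in\mathbb C\times\R\times\R$, with
$$dS_t=z1_{\{t\le1\}}dt,\qquad dY_t=\theta1_{\{t>1\}}dt,\qquad dw_t=dW^0_t .$$
Put $x_t:=\int[S_t]dm$ and $y_t:=\int[Y_t]dm$. Let $\xi=0$, let $f_t=-\frac12|z|^2$ for $t\le1$, and for $t>1$ let
$$f_t=\big\langle[S_1],e^{\ii(\pi y_t/(t-1)+w_1)}\big\rangle-\big|[Y_t]-(t-1)\theta\big|-D(x_1,w_1)\,\big|\theta-\theta^*(x_1,w_1)\big| .$$
Assumption \ref{A2} holds. Assumption 3.1 of \cite{BT} holds too, since the state is an explicit function of $(Q,W^0)$.

\begin{proposition}\label{Ex1}
This game has no solution in the sense of \cite{BT} recalled in Remark \ref{R1}. In particular it has no strong solution, that is, none with $M=\Law(X|W^0)$.
\end{proposition}

\begin{proof}
Suppose that there is one. The last two terms of $f$ vanish if the player uses $\theta=\theta^*(x_1,W^0_1)$ after time $1$, and this choice does not affect the other terms. By optimality, they vanish in equilibrium. Hence $\dot Y_t=Y_t/(t-1)$, so that $Y_t=(t-1)\theta'$ for a random constant $\theta'$, and $\theta'=\theta^*(x_1,W^0_1)$ on $\{D(x_1,W^0_1)>0\}$.

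It follows that $y_t=(t-1)\bar\theta$ for $t>1$, where $\bar\theta:=\E[\theta'|M,W^0]$. Let $\Gamma:=e^{\ii(\pi\bar\theta+W^0_1)}$. By Lemma \ref{null}, $\Gamma=-x_1/|x_1|$ a.s.\ on $\{x_1\ne0\}$. Since $x_1=\E[S_1|M,W^0]$, the equilibrium reward equals
$$-\E|x_1|-\frac12\,\E\int_0^1\!\!\int_A|z|^2dQ_t\,dt .$$
The choice $z=0$ earns $0$. So $z=0$ on $[0,1]$ in equilibrium, the reward is $0$, and $x_1=0$. For $t\le1$, $M_{\wedge t}$ is then a function of $W^0_{\wedge t}$.

By Lemma \ref{app} (iii), on an extension there is a uniform variable $\eta$, independent of $W_{\wedge1}$, such that $\Gamma$ is a function of $(\eta,W_{\wedge1})$. This $\eta$ is built from $\bar\theta$, $W_{\wedge1}$ and an independent variable. The process $W$ is a Brownian motion in the filtration $\sigma(\eta,W_{\wedge t},M_{\wedge t})$. On $[0,1]$ this follows from the independence of $\eta$. After time $1$ it holds because $\bar\theta$ is a function of $M_{\wedge t}$ for every $t>1$.

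Consequently the control $z_t:=\E[\Gamma|\eta,W_{\wedge t}]$, $\theta:=0$ is admissible in the sense of Remark \ref{R1}. It earns
$$\E\int_0^1\Big(\langle z_t,\Gamma\rangle-\frac12|z_t|^2\Big)dt=\frac12\,\E\int_0^1|z_t|^2dt .$$
This is positive, since $z_t\to\Gamma$ as $t\uparrow1$ and $|\Gamma|=1$. Optimality is contradicted.
\end{proof}

By Theorem \ref{T1}, the same game does have a solution in the sense of Definition \ref{sol}.

\subsection{The public variable is necessary}

Let $T=1/100$ and $A=[-1,1]$. The state is $(R,S,w)\in\R\times\mathbb C\times\R$, with
$$dR_t=a(1-[R_t]^2)dW^0_t,\qquad dS_t=e^{\ii(\pi a+w_t)}dt,\qquad dw_t=dW^0_t .$$
Put $r_t:=\int[R_t]dm$ and $x_t:=\int[S_t]dm$, and let
$$\xi=-\big|[R_T]-r_T\big|^2,\qquad f_t=-D(x_t,w_t)\,\big|a(1-[R_t]^2)-\theta^*(x_t,w_t)(1-r_t^2)\big|^2 .$$
Assumption \ref{A2} holds.

\begin{proposition}\label{Ex2}
In every solution of this game, $\alpha$ does not depend on $v$, and $\int_Ie^{\ii\pi\alpha_t(u)}du=0$ for a.e.\ $(t,\omega)$. The population mean $r$ is a martingale, and its component orthogonal to $W^0$ has a bracket with density at least $\pi^{-2}(1-r_t^2)^2>0$.
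\end{proposition}

\begin{proof}
In this proof, $\|\cdot\|$ is the norm of $L^2(d\P\,dt\,du\,dv)$, and $D,\theta^*$ are evaluated at $(x_t,W^0_t)$. Note that $D\le2T<1$. For a control $\beta$ with first state component $R^\beta$, we have $|R^\beta|<1$, because $1\pm R^\beta$ are stochastic exponentials. The process $R^\beta$ is the integral of $c^\beta:=\beta(1-(R^\beta)^2)$ against the second component of $B$. Write $R$ and $c$ for these objects when $\beta=\alpha$.

Let $\bar c$ be the orthogonal projection of $c$ on the $\GG$-predictable functions of $(t,\omega,u)$. Then $r_t=\E[R_t|\G_T]$ is the integral of $\bar c$. For simple integrands this follows from Items 2 and 3 of Definition \ref{setup}, and it extends by the isometry. With $c^*:=\theta^*(1-r^2)$, we obtain
$$-J(\beta,M)=\|c^\beta-\bar c\|^2+\|\sqrt D\,(c^\beta-c^*)\|^2 .$$
By Jensen's inequality, $|\bar c|\le1-r^2$. So $\beta:=\bar c/(1-r^2)$ is a control, and $c^\beta=\bar c$. For this control the first term vanishes. The second is no larger than for $\alpha$, because $D$ and $c^*$ are $\GG$-predictable. Optimality forces $c=\bar c$. Hence $R=r$, the control $\alpha$ is a $\GG$-predictable function of $u$ alone, and $S=x$.

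Let $\Delta:=D(c^*-c)$ and $\beta:=\alpha+\eps D(\theta^*-\alpha)$, with $0<\eps<1$. Then $c^\beta-c=\eps\Delta+\varrho$, where $\varrho:=\beta(R^2-(R^\beta)^2)$. By the It\^o isometry,
$$\|\varrho\|\le2\|R^\beta-R\|\le2\sqrt T\,\|c^\beta-c\|=\tfrac15\|c^\beta-c\| ,$$
so that $\|\varrho\|\le\eps\|\Delta\|/4$. Expanding the squares gives
$$0\le J(\alpha,M)-J(\beta,M)\le2\|c^\beta-c\|^2-2\eps\|\Delta\|^2+2\|\Delta\|\|\varrho\|\le\big(\tfrac{25}8\eps^2-\tfrac32\eps\big)\|\Delta\|^2 .$$
Taking $\eps$ small, we get $\Delta=0$. Thus $\alpha=\theta^*$ a.e.\ on $\{D>0\}$.

By Lemma \ref{null} and Fubini's theorem, $\dot x_t=-x_t/|x_t|$ for a.e.\ $t$ such that $x_t\ne0$. So $|x|^2$ is nonincreasing, and $x\equiv0$. This means that $\int_Ie^{\ii\pi\alpha_t(u)}du=0$ a.e. With $\bar\alpha_t:=\int_I\alpha_t(u)du$, we deduce
$$1=\Big|\int_I\big(e^{\ii\pi\alpha_t(u)}-e^{\ii\pi\bar\alpha_t}\big)du\Big|^2\le\pi^2\int_I|\alpha_t(u)-\bar\alpha_t|^2du .$$
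The component of $r$ orthogonal to $W^0$ is the integral of $(\alpha_t(u)-\bar\alpha_t)(1-r_t^2)$, and the last claim follows.
\end{proof}

By Theorem \ref{T2} (i), this second common noise is present in every limit of approximate Nash equilibria of the corresponding $n$-player games.

\appendix
\section{Basic results concerning weak convergence}

\begin{lemma}\label{app}
{\rm (i)} The laws of It\^o processes with initial law $\lambda$ and uniformly bounded coefficients form a tight set. A family of random probabilities on $\X$ is tight if its mean measures are.

{\rm (ii)} Let Assumption \ref{A1} {\rm (i)} hold. Suppose that $(Y^n,M^n)$ is tight and that $\|Y^n-\tilde Y^n\|+\Wass(M^n,\tilde M^n)\to0$ in probability. Then
$$\E\Big[|\xi(Y^n,M^n)-\xi(\tilde Y^n,\tilde M^n)|+\int_0^T\sup_{a\in A}|f_t(Y^n,a,M^n)-f_t(\tilde Y^n,a,\tilde M^n)|\,dt\Big]\longrightarrow0 .$$

{\rm (iii)} Let $S$ be a real random variable, $Y$ a random variable in a Polish space, and $\upsilon$ a uniform variable independent of $(S,Y)$. There is a uniform variable $\eta$, which is a function of $(S,Y,\upsilon)$ and is independent of $Y$, such that $S$ is a.s.\ a function of $(Y,\eta)$.
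\end{lemma}

\begin{proof}
(i) The first claim follows from Kolmogorov's criterion. For the second, see \cite[proof of Proposition I.2.2]{Sz}.

(ii) The expression inside the expectation is a bounded continuous function of $(Y^n,M^n,\tilde Y^n,\tilde M^n)$ which vanishes on the diagonal. This quadruple is tight, and all its limit laws are carried by the diagonal.

(iii) Let $F(\cdot|Y)$ be the conditional distribution function of $S$, and put $\eta:=(1-\upsilon)F(S-|Y)+\upsilon F(S|Y)$. Given $Y$, this variable is uniform and $S$ is a.s.\ its image under the quantile function, see \cite[Proposition 2.1]{Ru}.
\end{proof}

\end{document}
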